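\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rap}[thm]{Reminder}

\newcommand{\Gc}{\mathcal G}
\newcommand{\Fc}{\mathcal F}
\newcommand{\B}{\mathscr B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Kh}{\widehat K}
\newcommand{\Rh}{\widehat R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Oq}{\Omega^{\mathrm{qt}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
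\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGSp}{\mathrm{PGSp}}

\begin{document}

\title[Bruhat--Tits group schemes: the exact range of injectivity]
{Torsors under Bruhat--Tits group schemes over a semi-local Dedekind ring: the exact range of injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semisimple root data for which torsors under parahoric group schemes, over a semi-local Dedekind ring with perfect residue fields, are always determined by their generic fibre. They are the direct products of simply connected groups, treated by Zidani, and of groups from three further infinite families. We solve the same problem for inner forms of reductive groups. For almost simple groups we also solve it for facet stabilizers, and for the parahoric models of the split form.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Reductive groups, Bruhat--Tits theory, Grothendieck--Serre conjecture, torsors, Kottwitz homomorphism, semi-local Dedekind rings.

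\tableofcontents

\section*{Introduction}

Bayer-Fluckiger and First asked in \cite{BF} whether the Grothendieck--Serre conjecture in dimension one remains true for the group schemes of Bruhat and Tits. Zidani proved in \cite{Z1} that it does when the generic fibre is simply connected. This article finds the exact class of semisimple groups to which his theorem extends.

Throughout, $R$ is a semi-local Dedekind domain of dimension one with \emph{perfect residue fields}, and $K$ is its fraction field. The completions at a maximal ideal $\mm$ are $\Rh_\mm$ and $\Kh_\mm$. The exponent $\nr$ denotes the maximal unramified extension.

\begin{defn}
Let $G$ be a reductive $K$-group and $\Gc$ a smooth separated $R$-group scheme with generic fibre $G$. We call $\Gc$ a \textbf{stabilizer model} (resp.\ a \textbf{parahoric model}) of $G$ if, for each $\mm$, the group $\Gc(\Rh_\mm^\nr)$ is the stabilizer in $G(\Kh_\mm^\nr)$ (resp.\ the parahoric subgroup) of a Galois-stable facet of the reduced building of $G$ over $\Kh_\mm^\nr$.
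\end{defn}

\begin{question}[{\cite[Question 6.4]{BF}, in the form of \cite[Question 0.2]{Z1}}]
Is the map
\begin{equation}\tag{$*$}
H^1_{\text{\upshape\'et}}(R,\Gc)\longrightarrow H^1_{\text{\upshape\'et}}(K,G)
\end{equation}
injective when $\Gc$ is (1) a stabilizer model, (2) a parahoric model?
\end{question}

For reductive $\Gc$ the answer is yes, by Nisnevich \cite{N} and Guo \cite{Gu}. The results of \cite{BF} on hermitian forms (with $2$ invertible) and of \cite{BFH} on hereditary orders give positive answers for some models of classical groups. Our statements on orthogonal groups and on $\PGL_1(A)$ overlap with them. Zidani's main theorem \cite[Th\'eor\`eme 0.3]{Z1} says that $(*)$ is injective for all semisimple simply connected $G$. He also shows that $(*)$ has trivial kernel for the parahoric models of a quasi-split adjoint group \cite[Th\'eor\`eme 3.12]{Z1}.

Neither part of the question has a positive answer in general. For (1), an adjoint example of type ${}^2A_3$ is due to Bruhat and Tits \cite[5.2.13]{BT}, and is generalized in \cite{Z2}. Part (2) was left open in \cite{Z1}. Zidani has since found in \cite{Z3} tori for which it fails, as well as semisimple groups over global fields for which $G(\Kh_\mm)\neq G(K)\Gc(\Rh_\mm)$.

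Our objective is to locate the boundary between these two behaviours. The fibres of $(*)$ are governed by twisted forms of $G$, so we ask, as in the simply connected case, for a condition on the root datum alone.

The method owes three ideas to Zidani: the description of the local kernel by types of facets \cite{Z2}, the approximation results of \cite{Z1}, and the use of the Kottwitz homomorphism in such problems \cite{Z3}. They lead to the following local problem. Given a symmetry of the affine Dynkin diagram that carries the type of one rational facet to that of another, is it induced by a rational point? In the good cases we construct such a point in a quasi-trivial torus, which allows us to approximate it. In all other cases we construct a form for which no such point exists.

The article is organized as follows.
\begin{enumerate}
\item Section 1 reduces the question to the local problem.
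\item Section 2 constructs the required rational points.
\item Section 3 constructs the counterexamples.
\item Section 4 proves the three theorems that we now state.
\end{enumerate}

\begin{thm}\label{A}
For a split semisimple group $G_0$ over $\ZZ$, the following are equivalent.
\begin{enumerate}
\item[(i)] The map $(*)$ is injective for every $R$, every $K$-form $G$ of $G_0$ and every parahoric model of $G$.
\item[(ii)] The same holds both for parahoric models and for stabilizer models.
\item[(iii)] The map $(*)$ has trivial kernel for $R=k[[t]]$, for every field $k$ of characteristic $0$, every form $G$ of $G_0$ and every parahoric model of $G$.
\item[(iv)] $G_0$ is a direct product of simply connected groups and of groups
\[
\SO_{2n+1},\qquad \PGSp_{2n}\ \ (n\text{ odd}),\qquad
\SL_n/\mu_d\ \ (d\text{ odd},\ \gcd(d,n/d)=1).
\]
\end{enumerate}
If $G_0$ is split reductive and only inner forms are allowed, then (i), (ii) and (iii) are each equivalent to condition (iv) for $G_0/\rad(G_0)$, with $d$ no longer required to be odd.
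\end{thm}

For stabilizer models the list is longer.

\begin{thm}\label{B}
Let $G_0$ be split and almost simple. The map $(*)$ is injective for every $R$, every form $G$ of $G_0$ and every stabilizer model of $G$ if and only if $G_0$ is one of the following:
\begin{itemize}
\item a simply connected group, or the adjoint group of type $E_6$;
\item $\SO_n$, with $n=3$ or $n\geq5$;
\item $\PGSp_{2n}$, with $n$ odd or $n=4$;
\item $\SL_n/\mu_d$, where $d$ is odd and no prime $p$ satisfies both $p^2\mid d$ and $p\mid n/d$.
\end{itemize}
\end{thm}

\begin{thm}\label{C}
Let $G_0$ be split and almost simple. The map $(*)$ is injective for every $R$ and every parahoric model of the split group $G_{0,K}$ if and only if $G_0$ is simply connected, of type $A$, a group $\SO_n$, or $\PGSp_{2n}$ with $n$ odd.
\end{thm}

The positive statements hold in all characteristics. We do not treat imperfect residue fields. We also do not classify outer forms of groups with nontrivial radical, and Theorems \ref{B} and \ref{C} are classifications for almost simple groups only.

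\section*{Notations and conventions}

Reductive groups are connected. The letter $F$ denotes a complete discretely valued field with perfect residue field, valuation $v$, ring of integers $O$ and uniformizer $\pi$. We put $\Gamma=\Gal(F^\nr/F)$ and write $I$ for the inertia group.

Let $G$ be a reductive $F$-group and $\B$ its reduced building over $F^\nr$. Let $G(F)^+$ be the subgroup generated by the $F$-points of the relative root groups. We use the following facts from Bruhat--Tits theory.

\begin{enumerate}
\item[(B1)] The Kottwitz homomorphism $\kappa\colon G(F^\nr)\to\Omega=\Omega(G):=\pi_1(G)_I$ is surjective, $\Gamma$-equivariant and functorial in $G$. For $\Gm$ it is $v$. Its kernel contains $G(F)^+$ and is generated by the parahoric subgroups. The parahoric subgroup of a facet is its stabilizer in $\ker\kappa$. See \cite[\S11.5]{KP}.
\item[(B2)] The type of a facet of $\B$ is a subset of the set $\Delta$ of nodes of the affine Dynkin diagram; our convention is that chambers have type $\Delta$. Two facets have the same type if and only if they are conjugate under $\ker\kappa$. The groups $\Omega$ and $\Gamma$ act compatibly on $\Delta$, and $\Omega$ acts through $\Omega(G^\ad)$.
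\item[(B3)] The set $\B^\Gamma$ is the building of $G$ over $F$. Its facets are the traces of the $\Gamma$-stable facets of $\B$. The apartment of a maximal $F$-split torus $S$ is an affine subspace, of direction $X_*(S)_\RR$ if $G$ is semisimple, of the apartment of a maximal $F^\nr$-split torus containing $S$ \cite[\S5.1]{BT}. The group $G(F)^+$ is transitive on the maximal $\Gamma$-stable facets \cite[\S2]{Z2}. We write $J_0$ for their common type.
\end{enumerate}

If $G$ is absolutely almost simple and split over $F^\nr$, then $\Delta$ is the extended Dynkin diagram and $\Omega\subset\Omega(G^\ad)$. The latter group acts simply transitively on the special nodes. We use the numbering, the coordinates $\eps_i$ and the description of this action in the plates of \cite{Bo}. The vertices of a chamber are $a_0=0$ and $a_i=\varpi_i^\vee/m_i$, where the $m_i$ are the coefficients of the highest root.

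For a central simple $F$-algebra $A$, define $f(A)>0$ by $v(\Nrd A^\times)=f(A)\ZZ$. The group $\Nrd A^\times$ is generated by the norms from finite splitting fields \cite[\S2.6]{GS}. Hence $f(A)$ depends only on the Brauer class of $A$ and divides its index. For $\PGL_1(A)$ with $\deg A=n$, we have $\Omega=\ZZ/n$ and $\kappa=v\circ\Nrd$. For forms of classical groups we refer to \cite{KMRT}.

\section{Reduction of the problem to types of facets}

Call a type \emph{rational} if it is $\Gamma$-stable and contained in $J_0$. A facet has at most one face of each type. So by (B3), the rational types are the types of the $\Gamma$-stable facets, and
\begin{equation}\label{plus}
\text{two $\Gamma$-stable facets of the same type are conjugate under $G(F)^+$.}
\end{equation}

\begin{defn}
An element of $\Omega^\Gamma$ is \textbf{admissible} if it carries some rational type to a rational type. Let $\Oq=\Oq(G)$ be the subgroup of $\kappa(G(F))$ generated by the groups $\kappa(\rho(P(F)))$, where $\rho\colon P\to G$ is a homomorphism from a quasi-trivial $F$-torus. We consider two conditions on $G$.
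\begin{enumerate}
\item[(P)] Every admissible element lies in $\Oq$.
\item[(S)] Two rational types in the same $\Omega$-orbit are in the same $\Oq$-orbit.
\end{enumerate}
We write {\upshape(P$'$)} and {\upshape(S$'$)} for the weaker conditions with $\kappa(G(F))$ in place of $\Oq$.
\end{defn}

The group $\Oq$ is functorial in $G$. Both (P) and (S) hold if $\Omega=0$, and (P) implies (S) if $\Gamma$ acts trivially on $\Omega$. The group $\kappa(G^\ad(F))$ preserves $J_0$, so an element of $\Omega^\Gamma$ that maps into it is admissible.

The following necessary condition is a form of the description of the kernel in \cite{Z2}.

\begin{prop}\label{nec}
If $H^1(O,\Gc)\to H^1(F,G)$ has trivial kernel for all parahoric models $\Gc$, then $G$ satisfies {\upshape(P$'$)}. If $G$ is semisimple and the kernel is trivial for all stabilizer models, then $G$ satisfies {\upshape(S$'$)}.
\end{prop}

\begin{proof}
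Let $J$ and $\omega\cdot J$ be rational types, with $\omega\in\Omega^\Gamma$ in the parahoric case. By (B2) there are a $\Gamma$-stable facet $\Fc$ of type $J$ and $g\in G(F^\nr)$ such that $\kappa(g)=\omega$ and $g\Fc$ is $\Gamma$-stable. Let $\Gc$ be the model attached to $\Fc$. The cocycle $g^{-1}\sigma(g)$ takes values in $\Gc(O^\nr)$ and defines a generically trivial torsor. So it equals $b^{-1}\sigma(b)$ for some $b\in\Gc(O^\nr)$. Then $h=gb^{-1}$ lies in $G(F)$ and $h\Fc=g\Fc$. In the parahoric case, also $\kappa(h)=\omega$.
\end{proof}

For the converse we need approximation.

\begin{rap}[{\cite[Th\'eor\`eme 2.6 and Proposition 2.8]{Z1}}]\label{approx}
Let $G$ be a reductive $K$-group and $\overline{G(K)}$ the closure of $G(K)$ in $\prod_\mm G(\Kh_\mm)$. Then $\overline{G(K)}$ contains $\prod_\mm G(\Kh_\mm)^+$. For any maximal tori $T_\mm\subset G_{\Kh_\mm}$, it also contains a conjugate of $\prod_\mm \mathrm RT_\mm(\Kh_\mm)$, where $\mathrm RT_\mm(\Kh_\mm)$ is the group of points $\mathrm R$-equivalent to $1$.
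\end{rap}

\begin{prop}\label{suf}
Let $G$ be a reductive $K$-group. If every $G_{\Kh_\mm}$ satisfies {\upshape(P)} (resp.\ {\upshape(S)}), then $(*)$ has trivial kernel for every parahoric (resp.\ stabilizer) model $\Gc$.
\end{prop}

\begin{proof}
Let $E$ be a right $\Gc$-torsor and $x\in E(K)$. Fix $\mm$, put $F=\Kh_\mm$, and let $H_\mm$ be the intersection of $\overline{G(K)}$ with the factor $G(F)$ of the product. The image of a quasi-trivial torus lies in a maximal torus, and its $F$-points map to $\mathrm R$-trivial points. Since $\kappa$ is invariant under conjugation, Reminder \ref{approx} gives
\[
G(F)^+\subset H_\mm,\qquad \Oq\subset\kappa(H_\mm).
\]

Let $\Fc$ be the facet defining $\Gc$ at $\mm$. As $E$ is smooth, there is $g\in G(F^\nr)$ with $xg\in E(O^\nr)$. Then $g^{-1}\sigma(g)\in\Gc(O^\nr)$ for all $\sigma\in\Gamma$. So $g\Fc$ is $\Gamma$-stable, and in the parahoric case $\kappa(g)$ is admissible. By the hypothesis and \eqref{plus}, there is $h_\mm\in H_\mm$ with $h_\mm\Fc=g\Fc$, and with $\kappa(h_\mm)=\kappa(g)$ in the parahoric case. Thus $g^{-1}h_\mm\in\Gc(O^\nr)$, and $xh_\mm\in E(O^\nr)^\Gamma=E(O)$.

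The subgroups $\Gc(\Rh_\mm)$ are open and $(h_\mm)\in\overline{G(K)}$. So some $\gamma\in G(K)$ lies in $h_\mm\Gc(\Rh_\mm)$ for all $\mm$. The point $x\gamma\in E(K)$ is integral at every $\mm$. By patching \cite[Proposition 1.8]{Z1}, it lies in $E(R)$.
\end{proof}

\begin{lem}\label{red}
\begin{enumerate}
\item Each of {\upshape(P)} and {\upshape(S)} is stable under direct products and finite separable Weil restrictions.
\item Let $Z\subset G$ be a central quasi-trivial torus. Then $\Oq(G)$ is the inverse image of $\Oq(G/Z)$ in $\Omega(G)^\Gamma$. In particular, each of {\upshape(P)} and {\upshape(S)} passes from $G/Z$ to $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The case of products is clear. Let $G=\mathrm R_{L/F}G'$ and $\Gamma'=\Gal(L^\nr/L)\subset\Gamma$. The algebra $L\otimes_FF^\nr$ is a product of copies of $L^\nr$, so $G(F^\nr)$ and $\B$ are coinduced from the corresponding $\Gamma'$-sets for $G'$. Weil restriction preserves smooth affine models with connected fibres, so parahoric subgroups correspond. Hence $\Omega$ and the set of types are coinduced as well. Projection to one factor therefore identifies the rational types of $G$ and $G'$, and identifies $\Omega(G)^\Gamma$ with $\Omega(G')^{\Gamma'}$. Finally $\Oq(G')\subset\Oq(G)$, because Weil restrictions of quasi-trivial tori are quasi-trivial.

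(2) The group $\Omega(Z)$ is a permutation lattice, and $\Omega(Z)^\Gamma=\kappa(Z(F))$. The kernel of $\Omega(Z)\to\Omega(G)$ is torsion, hence zero. So $0\to\Omega(Z)\to\Omega(G)\to\Omega(G/Z)\to0$ is exact, and the kernel of $\Omega(G)^\Gamma\to\Omega(G/Z)$ lies in $\Oq(G)$. An extension of a quasi-trivial torus $P$ by $Z$ splits, so every $P\to G/Z$ lifts to $G$. Thus $\Oq(G)\to\Oq(G/Z)$ is onto. The last assertion follows, since $G$ and $G/Z$ have the same building.
\end{proof}

\section{Techniques for constructing rational points}

We begin with two sources of elements of $\Oq$.

\begin{lem}\label{transl}
Let $G$ be semisimple, and let $T$ be a split maximal torus of $G_{F^\nr}$. Let $x\ne y$ be $\Gamma$-fixed points of the apartment of $T$, and let $\lambda\in X_*(T)$ be proportional to $y-x$. After conjugation by an element fixing $x$ and $y$, the cocharacter $\lambda$ is defined over $F$. In particular its class lies in $\Oq$.
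\end{lem}

\begin{proof}
The two points lie in the apartment of a maximal $F$-split torus $S$. Take $T'\supset S$ as in (B3). Some element fixing $x$ and $y$ conjugates $T$ to $T'$. It carries $\lambda$ into $X_*(T')\cap X_*(S)_\RR=X_*(S)$. The class of $\lambda$ is $\kappa(\lambda(\pi))$.
\end{proof}

For absolutely almost simple $G$, the lemma applies to $a_i$ and $a_j$ whenever $i\neq j$ are $\Gamma$-fixed nodes in $J_0$. Indeed, we may take them to be vertices of a maximal $\Gamma$-stable facet.

\begin{lem}\label{csa}
Let $A$ be a central simple $F$-algebra of degree $n$, and put $f=f(A)$.
\begin{enumerate}
\item We have $\Oq(\GL_1(A))=f\ZZ$ and $\Oq(\PGL_1(A))=f\ZZ/n\ZZ$.
\item If $G$ is semisimple, any homomorphism $\rho\colon G\to\PGL_1(A)$ sends the admissible elements of $\Omega(G)$ into $f\ZZ/n\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $v\circ\Nrd$ is locally constant on $A^\times$, and the elements generating an \'etale subalgebra are dense.

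(2) Let $\omega=\kappa(h)$, where $\Fc$ and $h\Fc$ are $\Gamma$-stable facets. The stabilizer $U$ of $\Fc$ is bounded and $\Gamma$-stable, and it contains all $h^{-1}\sigma(h)$. The group $\rho(U)\rtimes\Gamma$ has a bounded orbit in the building of $\PGL_1(A)$ over $F^\nr$, so it fixes a point. It therefore preserves a hereditary order $\mathfrak A'$ in $A\otimes F^\nr\cong M_n(F^\nr)$.

Lift $\rho(h)$ to $g\in(A\otimes F^\nr)^\times$. The element $g^{-1}\sigma(g)$ shifts the lattice chain of $\mathfrak A'$, and its determinant is a unit. So it is a unit of $\mathfrak A'$. Hence $\mathfrak A'$ and $g\mathfrak A'$ descend to an $O$-order $\mathfrak A\subset A$ and a right $\mathfrak A$-lattice $\mathfrak I\subset A$. These two modules become isomorphic over an unramified extension of some finite degree $s$, so $\mathfrak I^s\cong\mathfrak A^s$. As in the Noether--Deuring theorem, Krull--Schmidt gives $\mathfrak I=a\mathfrak A$ with $a\in A^\times$. Thus $v(\Nrd g)=v(\Nrd a)\in f\ZZ$.
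\end{proof}

\begin{prop}\label{so}
Let $\varphi$ be a nondegenerate quadratic form over $F$ of dimension $3$ or at least $5$. Then $\SO(\varphi)$ satisfies {\upshape(P)} and {\upshape(S)}. In particular, so does every form of $\SO_{2n+1}$.
\end{prop}

\begin{proof}
Here $\Omega=\ZZ/2$, and $\kappa$ is the valuation of the spinor norm. It suffices to prove (P).

Suppose that $\varphi(x)\varphi(y)$ has odd valuation for some vectors $x,y$. After a small perturbation, they span a nonsingular plane. Its even Clifford algebra $C$ is \'etale, and the torus $\GL_1(C)$ maps to $\SO(\varphi)$. The element $xy\in C^\times$ has spinor norm $\varphi(x)\varphi(y)$. So $\Oq=\Omega$.

Otherwise $\varphi$ is not universal, hence is anisotropic. After scaling, all its nonzero values have even valuation. Since $F$ is complete, $\Lambda=\{x:\varphi(x)\in O\}$ is a lattice. If $\varphi(x)\in\pi O$, then $\varphi(x)\in\pi^2O$ and $x\in\pi\Lambda$. So the form on $\Lambda/\pi\Lambda$ is anisotropic. Over a perfect field this implies that it is nondegenerate: in characteristic $2$, its polar radical has dimension at most $1$. Thus $\SO(\Lambda)$ is reductive and gives a $\Gamma$-fixed hyperspecial vertex. As $\SO(\varphi)$ is anisotropic, this is the only $\Gamma$-fixed point. So $J_0$ is a single special node, and only $0$ is admissible.
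\end{proof}

\begin{prop}\label{sp}
For $n$ odd, every form $G$ of $\PGSp_{2n}$ satisfies {\upshape(P)} and {\upshape(S)}.
\end{prop}

\begin{proof}
Write $G=\PGSp(A,\theta)$. The algebra $A$ has degree $2n$ and exponent at most $2$, so $A=M_n(Q)$ for a quaternion algebra $Q$, possibly split. We may assume that $\theta$ is adjoint to a diagonal hermitian form with entries in $F$. The scalar matrices then give
\[
\PGL_1(Q)\to G\to\PGL_1(A).
\]
On the groups $\Omega$, the composite sends $1\in\ZZ/2$ to $n\in\ZZ/2n$. In particular the first map is an isomorphism onto $\Omega(G)=\ZZ/2$. If the nonzero element is admissible, then $f(Q)\mid n$ by Lemma \ref{csa}(2). Hence $f(Q)=1$, and $\Oq(G)=\Omega(G)$ by Lemma \ref{csa}(1).
\end{proof}

\begin{lem}\label{outer}
If $\pi_1(G)$ has odd order and some element of the absolute Galois group acts on it by $-1$, then $G$ satisfies {\upshape(P)} and {\upshape(S)}. This applies to the outer forms of $\SL_n/\mu_d$ for $d$ odd, and to the outer forms of type $E_6$.
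\end{lem}

\begin{proof}
Some $\sigma\in\Gamma$ acts by $-1$ on $\Omega$, so $\Omega^\Gamma=0$. If $J$ and $\omega\cdot J$ are $\Gamma$-stable, then $\omega\cdot J=\sigma(\omega\cdot J)=(-\omega)\cdot J$. Since $\omega$ has odd order, $\omega\cdot J=J$.
\end{proof}

\begin{prop}\label{typeA}
Let $G=\SL_1(A)/\mu_d$, with $\deg A=n=de$. If $\gcd(d,e)=1$, then $G$ satisfies {\upshape(P)}. If no prime $p$ satisfies both $p^2\mid d$ and $p\mid e$, then $G$ satisfies {\upshape(S)}.
\end{prop}

\begin{proof}
We have $\Omega=e\ZZ/n\ZZ$, with trivial action of $\Gamma$. Put $f=f(A)$ and let $\omega$ be admissible. By Lemma \ref{csa}, $\omega$ and its primary components $\omega_p$ lie in $f\ZZ/n\ZZ$.

Suppose that $p\nmid e$. Let $A_p$ be the $p$-primary tensor factor of $A$, of degree $q$. Then $q\mid d$, so we get a homomorphism $\PGL_1(A_p)=\SL_1(A_p)/\mu_q\to G$. It induces $j\mapsto jn/q$ on the groups $\Omega$. Write $\omega_p=jn/q$. Every splitting field of $A$ splits $A_p$, so $f(A_p)\mid f\mid jn/q$. Since $f(A_p)$ is a power of $p$, it divides $j$. Thus $\omega_p\in\Oq$. This proves the first assertion.

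Suppose now that $p\mid e$, $p^2\nmid d$ and $\omega_p\ne0$. Then $\omega_p$ has order $p$, so $p\mid n/f$. Write $A=M_r(D)$, with $D$ a division algebra of degree $m$.

If $p\mid r$, consider the cocharacter $\mathrm{diag}(z,\dots,z,1,\dots,1)$ of $\PGL_1(A)$, with $r/p$ entries $z$. Its class $n/p$ lies in $\Omega$, so it lifts to $G$. Hence $\omega_p\in\Oq$.

If $p\nmid r$, then $p\mid m/f$, so $\omega_p\in rf\ZZ/n\ZZ$. Thus $\omega_p$ is the value of $\kappa$ on a scalar matrix with entry in $D^\times$. Such a matrix acts trivially on the apartment of the diagonal split torus. Hence $\omega_p$ fixes every rational type.

Under the second hypothesis, $\omega$ is therefore the sum of an element of $\Oq$ and an element fixing every rational type. This gives (S).
\end{proof}

The remaining groups satisfy (S), although Section 3 shows that they need not satisfy (P).

\begin{prop}\label{extra}
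Condition {\upshape(S)} holds for all forms of the adjoint group $E_6$, of $\PGSp_8$, and of $\SO_{2n}$ with $n\geq3$.
\end{prop}

\begin{proof}
Suppose that $J\neq\omega\cdot J$ are both rational. We show that $\Oq=\Omega$. As $\Omega$ has prime order, it is enough to find a nonzero element of $\Oq$.

\emph{Type $E_6$.} By Lemma \ref{outer} we may assume that $G$ is an inner form. Then $\Gamma$ acts on $\Delta$ through $\Omega=\ZZ/3$. It preserves $J$, so it acts trivially. The set $J_0$ contains two distinct nodes in one $\Omega$-orbit. After rotating the numbering, they are $\{1,6\}$ or $\{3,5\}$. Lemma \ref{transl} applies to $\varpi_1^\vee-\varpi_6^\vee=a_1-a_6$ or to $\varpi_3^\vee-\varpi_5^\vee=2(a_3-a_5)$. Both have nonzero class.

\emph{Forms of $\PGSp_8$.} The only nontrivial automorphism of $\Delta$ is $\omega\colon i\mapsto4-i$, so again $\Gamma$ acts trivially. The set $J_0$ contains $\{0,4\}$ or $\{1,3\}$, and $a_i=\frac12(\eps_1+\dots+\eps_i)$. In the first case, apply Lemma \ref{transl} to $\lambda_0=\frac12(1,1,1,1)$, whose class is $\omega$.

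In the second case, that lemma lets us assume that $\lambda=\eps_2+\eps_3$ is defined over $F$. Its centralizer is a Levi subgroup of type $A_1\times C_2$, where $C_2$ has coordinates $\eps_1,\eps_4$. Let $H$ be generated by the factor $C_2$ and $\lambda(\Gm)$. Then $\pi_1(H)\cong\ZZ$ is generated by $\lambda_0$, with trivial Galois action, and $H/\lambda(\Gm)$ is a form of $\PGSp_4=\SO_5$. The point $a_1$ projects to the $\Gamma$-fixed vertex $(\frac12,0)$ of the building of $H$. This vertex is nonspecial, so its type is fixed by $\Omega(H)$. Hence the class of $\lambda_0$ is admissible for $H$. It lies in $\Oq(H)$ by Proposition \ref{so} and Lemma \ref{red}(2). So $\omega\in\Oq(G)$.

\emph{Forms of $\SO_{2n}$.} The group $G\subset\GL_1(A)$ is attached to a quadratic pair on an algebra $A$ of degree $2n$. The element $\omega$ is the class of $\varpi_n^\vee-\varpi_{n-1}^\vee$. If $G$ were not split over $F^\nr$, this class would vanish in $\pi_1(G^\ad)_I$ and would fix $J$. So $G$ splits over $F^\nr$. Then $\omega$ exchanges $0$ with $1$ and $n-1$ with $n$, and fixes the other nodes.

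Choose the numbering so that $0\in J$ and $1\notin J$. Then $0,1\in J_0$. The action of $\Gamma$ commutes with $\omega$, and the orbit $\Gamma\cdot0$ does not contain $1$. So this orbit is disjoint from its image under $\omega$, and has at most two elements. Let $L/F$ be the unramified extension attached to the stabilizer of $0$. By Lemma \ref{transl} over $L$, the cocharacter $\eps_1=a_1-a_0$ may be taken to be defined over $L$. If $L=F$, we are done.

Otherwise $\Gal(L/F)=\{1,\tau\}$, and $\tau$ exchanges the pairs $\{0,1\}$ and $\{n-1,n\}$. The cocharacter $\eps_1$ gives an idempotent of rank one in $A_L$. So $A_L=\mathrm{End}_L(V)$, and the quadratic pair comes from a form $\varphi$ on $V$. The action of $\tau$ on $A_L$ is conjugation by a $\tau$-semilinear map $s$ with
\[
\varphi(sx)=\nu\,\tau(\varphi(x)),\qquad s^2=c\in F^\times,\qquad \nu\,\tau(\nu)=c^2 .
\]
The special vertices of $\B$ are the classes of lattices on which some $\pi^i\varphi$ is unimodular, and the parity of $i$ distinguishes the two pairs of types. Hence $v(c)=v(\nu)$ is odd. Now $A$ is Brauer equivalent to the quaternion algebra $Q=L\oplus Ls$, in which $\Nrd s=-c$. So $f(Q)=1$.

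Finally $G$ is isotropic, since it has two rational types. The centralizer of a nontrivial $F$-cocharacter has a factor $\GL_r(Q)$. Over a separable closure, its inclusion is the standard map $\GL_{2r}\to\SO_{2n}$, which is surjective on $\pi_1$. Lemma \ref{csa}(1) concludes.
\end{proof}

\section{Techniques for constructing counterexamples}

In this section $F=k((t))$, where $k$ is a field of characteristic $0$.

\begin{lem}\label{const}
Let $H$ be an absolutely almost simple $k$-group and $G=H_F$. Then $\Gamma$ fixes the node $0$ and acts on the other nodes by the $*$-action. The set $J_0$ consists of $0$ and the distinguished nodes of the Tits index of $H$.
\end{lem}

\begin{proof}
The model $H_{k[[t]]}$ gives a $\Gamma$-fixed hyperspecial vertex. The facets having it as a vertex correspond $\Gamma$-equivariantly to the parabolic subgroups of $H_{\bar k}$. The maximal $\Gamma$-stable ones correspond to the minimal parabolic $k$-subgroups.
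\end{proof}

\begin{prop}\label{table}
Let $G_0$ be split, almost simple and not simply connected.
\begin{enumerate}
\item If $G_0$ has type $C_{2m}$ ($m\ge2$), $D_n$ ($n\geq4$), $E_6$ or $E_7$, some inner form fails {\upshape(P$'$)}.
\item If $G_0=\SL_n/\mu_d$ with $d$ even and $n\geq4$, some outer form fails {\upshape(P$'$)}.
\item Some form fails {\upshape(S$'$)} in each of the following cases: $G_0=\SL_n/\mu_d$ with $d$ even and $(n,d)\neq(2,2),(4,2)$; type $C_{2m}$ with $m\geq3$; type $D_n$ with $n\geq 4$ and $G_0\not\cong\SO_{2n}$; type $E_7$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $G=H_F$, where $H$ is a form of $G_0$ with isogeny class or index given below. In type $D_n$, let $\eta$ be the class of $\eps_1$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clllll}
 & $H$ & $J_0$ & $\omega$ & $J$ & $\omega\cdot J$\\ \hline
(a) & $\mathrm{SU}(m+1,m-1)$ & $\ZZ/2m\smallsetminus\{m\}$ & $m$ & $\{\pm1\}$ & $\{m\pm1\}$\\
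(b) & $\mathrm{Sp}(m+1,m-1)$ & $\{0,2,\dots,2m-2\}$ & $\ne0$ & $\{2\}$ & $\{2m-2\}$\\
(c) & $\SO(n+2,n-2)$ & $\{0,1,\dots,n-2\}$ & $\neq0,\eta$ & $\{2\}$ & $\{n-2\}$\\
(d) & $\SO(h)$ & $0,2\in J_0$, $1\notin J_0$ & $\eta$ & $\{2\}$ & $\{2\}$\\
(e) & ${}^1E^{16}_{6,2}$ & $\{0,2,4\}$ & $\ne0$ & $\{4\}$ & $\{4\}$\\
(f) & $E^{9}_{7,4}$ & $\{0,1,3,4,6\}$ & $\neq0$ & $\{1\}$ & $\{6\}$
\end{tabular}
\end{center}
Here $m\geq2$ and $n\geq4$. We take $k=\RR$ in (a), (b), (c) and (f), and a $p$-adic field in (e). In (d), $k=\CC(a,b)$ and $h$ is a skew-hermitian form of rank $n$ over the division algebra $(a,b)$. It is hyperbolic for even $n$, and the sum of $\langle i,j,ij\rangle$ and a hyperbolic form for odd $n$. So $h$ is isotropic and has trivial discriminant. All rows except (a) are inner forms. The column $J_0$ follows from Lemma \ref{const} and the tables of \cite{Ti}.

For each $G_0$ in (1) or (2), the group $\Omega^\Gamma$ contains an element $\omega$ as in one of the rows. It is admissible, since $J$ and $\omega\cdot J$ are rational. But it sends the node $0$ outside $J_0$, so $\omega\notin\kappa(G(F))$. This proves (1) and (2).

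The stabilizer of $J_0$ in $\Omega(G^\ad)$ is trivial in (a), (b) and (f), and is $\{0,\eta\}$ in (c). So in these rows $\kappa(G(F))$ fixes $J$. Moreover $\omega\cdot J\neq J$ in (a) and (b) for $m\geq3$, in (c) for $n\geq5$, and in (f). In type $D_4$, the three groups with $|\pi_1|=2$ are isomorphic to $\SO_8$. Thus only the adjoint groups of types $A_3$ and $D_4$ remain in (3).

For these we use the quasi-split outer forms over $\RR$, as in \cite[5.2.13]{BT} and \cite{Z2}. Then $J_0=\Delta$. The rational types $\{0,2\}$ and $\{1,3\}$ in type $A_3$, and $\{0,1\}$ and $\{3,4\}$ in type $D_4$, are conjugate under $\Omega$. They are fixed by $\Omega^\Gamma$, which is $\{0,2\}$ and $\{0,\eta\}$ respectively.
\end{proof}

Inner forms of type $A$ need ramified algebras. If $\deg A=n=de$, then
\begin{equation}\label{pairs}
\SL_1(A)/\mu_d=\{(g,x)\in\GL_1(A)\times\Gm:\ \Nrd g=x^e\}\,/\,\{(z,z^d):z\in\Gm\}.
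\end{equation}
By Hilbert's Theorem 90, every $F$-point is represented by a rational pair $(g,x)$. Its image under $\kappa$ is $e\,v(x)\in e\ZZ/n\ZZ$.

\begin{prop}\label{symbol}
Let $n=de$ and let $p$ be a prime dividing $d$ and $e$. Some inner form of $\SL_n/\mu_d$ fails {\upshape(P$'$)}. If $p^2\mid d$, it also fails {\upshape(S$'$)}.
\end{prop}

\begin{proof}
Let $q$ be the largest power of $p$ dividing $e$, and take $k=\CC((a))((b))$. The exponents of the leading monomial define a henselian valuation $w=(w_a,w_b,v)\colon F^\times\to\ZZ^3$. Let $D$ be the symbol algebra $(a,bt^q)$ of degree $pq$. The vectors $(1,0,0)$ and $(0,1,q)$ generate a subgroup of order $(pq)^2$ in $(\ZZ/pq)^3$. So $D$ is a division algebra, totally ramified for $w$, and
\[
w(\Nrd D^\times)=\ZZ(1,0,0)+\ZZ(0,1,q)+pq\,\ZZ^3 .
\]
In particular $f(D)=q$, and $v\equiv qw_b\pmod{pq}$ on reduced norms.

Put $r=n/(pq)$, $A=M_r(D)$ and $G=\SL_1(A)/\mu_d$. For a rational pair $(g,x)$ as in \eqref{pairs}, we get $e\,v(x)\equiv qe\,w_b(x)\equiv0\pmod{pq}$. Hence $\kappa(G(F))\subset pq\ZZ/n\ZZ$. On the other hand, there is $g_1\in A^\times$ with $v(\Nrd g_1)=e$. So $e\in\Omega$ is admissible, and it is not divisible by $pq$. Thus (P$'$) fails.

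If $p^2\mid d$, then $p\mid r$. Let $O_D$ be the maximal order of $D$, and let $y\in\B^\Gamma$ be the vertex attached to $M_r(O_D)$. Its stabilizer in $A^\times$ is $D^\times\GL_r(O_D)$, on which $v\circ\Nrd$ takes values in $rq\ZZ\subset pq\ZZ$. So $g_1y\notin G(F)y$. The facets of $\B$ containing $y$ and $g_1y$ have rational types $J$ and $e\cdot J$. By \eqref{plus}, (S$'$) fails.
\end{proof}

We now show that distinct simple factors cannot be glued along their centres.

\begin{prop}\label{product}
Let $G_0$ be split semisimple. Suppose that all its inner forms, over all fields $k((t))$ of characteristic $0$, satisfy {\upshape(P$'$)}. Then $G_0$ is a direct product of simply connected groups and of groups $\SO_{2n+1}$, $\PGSp_{2n}$ with $n$ odd, and $\SL_n/\mu_d$ with $\gcd(d,n/d)=1$.
\end{prop}

\begin{proof}
Let $\Omega_i$ be the image of $\Omega=\pi_1(G_0)$ in the fundamental group of the $i$-th simple factor of $G_0^\ad$. Let $G_{0,i}$ be the cover of that factor with fundamental group $\Omega_i$. There is a central isogeny $G_0\to\prod G_{0,i}$. Any family of inner twists $G_i$ of the $G_{0,i}$ gives an inner twist $G$ of $G_0$ and an isogeny $G\to\prod G_i$. An element of $\Omega$ is admissible if and only if all its components are. For a split factor, every element is admissible.

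Taking all factors but one to be split, we see that every inner form of each $G_{0,i}$ satisfies (P$'$). By Propositions \ref{table}(1) and \ref{symbol}, each $G_{0,i}$ is in the stated list. It remains to prove that $\Omega=\prod\Omega_i$.

If not, there are a prime $p$ and a nonzero homomorphism $\psi=\sum\psi_i\colon\prod\Omega_i\to\ZZ/p$ vanishing on $\Omega$. Say $\psi_1\neq0$. The universal cover of $G_i$ has kernel the Tate twist $\Omega_i(1)$. Its connecting map, followed by $\psi_i$, is a homomorphism $\delta_i\colon G_i(F)\to F^\times/F^{\times p}$. Since $\psi(\Omega)=0$,
\begin{equation}\label{rel}
\textstyle\prod_i\delta_i(g_i)=1\quad\text{whenever $(g_i)$ is the image of an element of $G(F)$.}
\end{equation}
If $\psi_i\ne0$, then up to a power prime to $p$, the map $\delta_i$ is $(g,x)\mapsto x$ in type $A$, the multiplier in type $C$, and the spinor norm in type $B$. In the last two cases $p=2$. In all three cases, $\psi_i(\kappa(g_i))\neq0$ if and only if $\delta_i(g_i)$ has valuation prime to $p$.

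Choose a cyclic extension $l/k$ of degree $p$ and an element $u\in k^\times$ that is not a norm. For $p=2$ take $\CC/\RR$ and $u=-1$. For odd $p$ take $k=\CC(a,u)$ and $l=k(a^{1/p})$. For $\pi\in\{t,ut\}$ put
\[
N_\pi=\{\pi^jz:\ j\in\ZZ,\ z\in O^\times,\ \bar z\in N_{l/k}(l^\times)\}\supset F^{\times p}.
\]
We claim that if $\psi_i\neq0$, there is an inner form $G_i$ for which all of $\Omega_i$ is admissible and $\delta_i$ takes values in $N_\pi/F^{\times p}$.

Let $D$ be the cyclic algebra defined by $lF/F$ and $(-1)^{p-1}\pi$. It has residue field $l$ and a uniformizer of reduced norm $\pi$. So $f(D)=1$ and $\Nrd D^\times\subset N_\pi$.
\begin{itemize}
\item In type $A$ we have $p\mid d$ and $p\nmid e=n/d$. Take $A=M_{n/p}(D)$. Then $x^e\in N_\pi$ implies $x\in N_\pi$.
\item In type $C$, take $M_n(D)$ with conjugate transposition. The multiplier $\nu$ of a similitude $g$ satisfies $\nu^n=\Nrd g$. As $n$ is odd, $\nu\in N_\pi$.
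\item In type $B$, take the form $\langle1,\dots,1,\pi\rangle$. The group $N_\pi$ is the set of positive elements for an ordering of $\RR((t))$, for which the form is positive definite. So all spinor norms lie in $N_\pi$.
\end{itemize}
In these three cases $\pi$ is a reduced norm, a multiplier and a spinor norm respectively. So $\kappa(G_i^\ad(F))=\Omega(G_i^\ad)$, and the claim follows.

Apply the claim with $\pi=ut$ for $i=1$, and with $\pi=t$ for the other $i$ such that $\psi_i\neq0$. Take the remaining factors split. Then all of $\Omega$ is admissible. Since $\Omega\to\Omega_1$ is onto, (P$'$) gives $g\in G(F)$ with $\psi_1(\kappa(g_1))\neq0$. By \eqref{rel}, $\delta_1(g_1)$ is represented by an element of $N_{ut}\cap N_t$ whose valuation $j$ is prime to $p$. Hence $u^j$ is a norm from $l$, and so is $u$. This is a contradiction.
\end{proof}

\section{Main results}

The fibre of $(*)$ through a torsor $E$ is in bijection with the kernel of $(*)$ for the twisted group scheme $\Gc^E$ \cite[Lemme 1.12]{Z1}. At each $\mm$, the twist is by a cocycle that stabilizes the facet defining $\Gc$. So $\Gc^E$ is a model of the same kind of an inner form of $G$ (cf.\ \cite[Proposition 4.14]{Z2}).

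\begin{thm}\label{pos}
Let $G$ be a reductive $K$-group with quasi-trivial radical, and put $\bar G=G/\rad(G)$.
\begin{enumerate}
\item Suppose that $\bar G$ is a form of a group in Theorem \ref{A}(iv), or an inner form of such a group with even $d$ allowed. Then $(*)$ is injective for all parahoric models and all stabilizer models of $G$.
\item Suppose that $\bar G$ is a form of a product of groups listed in Theorem \ref{B}. Then $(*)$ is injective for all stabilizer models of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses are stable under inner twisting, so it suffices to show that the kernel is trivial. Over $\Kh_\mm$, the group $\bar G$ is a product of Weil restrictions of forms of the listed almost simple groups. In the inner case it is a product of inner forms. Simply connected factors have $\Omega=0$. By Propositions \ref{so}, \ref{sp}, \ref{typeA}, \ref{extra} and Lemma \ref{outer}, the other factors satisfy (P) and (S) in case (1), and (S) in case (2). We conclude by Lemma \ref{red} and Proposition \ref{suf}.
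\end{proof}

For example, (1) applies to the groups of unitary similitudes in odd dimension, to $\mathrm{GSpin}_{2n+1}$ and to $\mathrm{GSp}_{4n+2}$, together with their inner forms and Weil restrictions.

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{pos} gives (iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i)$\Rightarrow$(iii) is clear. Assume (iii). By Proposition \ref{nec}, all the allowed forms satisfy (P$'$).

Consider first inner forms of a reductive $G_0$. Every inner form of $G_0/\rad(G_0)$ is $\bar G=G/\rad(G)$ for an inner form $G$ of $G_0$. The map $\Omega(G)\to\Omega(\bar G)$ is onto and $\Gamma$ acts trivially, so admissible elements lift to admissible elements. Hence $\bar G$ satisfies (P$'$), and Proposition \ref{product} concludes.

Now let $G_0$ be semisimple and allow all forms. We already know that $G_0$ is a direct product as in Proposition \ref{product}. By Proposition \ref{table}(2), a factor $\SL_n/\mu_d$ with $d$ even must be $\PGL_2=\SO_3$.
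\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The condition is sufficient by Theorem \ref{pos}(2). Recall that $\PGL_2=\SO_3$, $\PGSp_4=\SO_5$ and $\SL_4/\mu_2=\SO_6$. Every almost simple group outside the list therefore has a form that fails (S$'$), by Proposition \ref{table}(3) or Proposition \ref{symbol}. Apply Proposition \ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For sufficiency, only type $A$ and $\SO_n$ are not covered by Theorem \ref{A}. By Proposition \ref{suf}, we must check (P) for the twists of $G_{0,F}$ by cocycles with values in a parahoric subgroup. A twist of $\SO_n$ is a group $\SO(\varphi)$, and Proposition \ref{so} applies. In type $A$, the group $\Gamma$ acts trivially on $\Delta$, because the cocycle preserves types. If $\omega\neq0$ is admissible, then $J_0$ contains two nodes $i$ and $\omega\cdot i$. The vector $a_{\omega\cdot i}-a_i$ is a cocharacter of class $\pm\omega$, and Lemma \ref{transl} applies.

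For necessity, it suffices to find a cocycle $z$ with values in $\ker\kappa\subset G_0(F^\nr)$ whose twist $G$ fails (P$'$). Indeed, some parahoric model of $G$ then has nontrivial kernel. After changing $z$ by a coboundary in $\ker\kappa$, the corresponding facet lies in the standard apartment of $G_{0,F}$. It is then stable under both Galois actions, so $z$ takes values in its parahoric subgroup. Thus the model of $G$ is a twist by a torsor of a parahoric model of $G_0$, for which $(*)$ is not injective.

Cocycles with values in $G_0(\bar k)$ lie in $\ker\kappa$. So rows (b), (c), (e) and (f) in the proof of Proposition \ref{table} settle the adjoint groups outside the list. There remain the half-spin groups of type $D_n$, with $n\geq6$ even. Let $\omega$ be the nonzero element of $\Omega$.

For $n\geq8$, the real form of signature $(n+4,n-4)$ has trivial discriminant and Clifford invariant, so it comes from a torsor under the split spin group. Here $J_0=\{0,\dots,n-4\}$. The element $\omega$ carries $\{4\}$ to $\{n-4\}$ and does not preserve $J_0$. So (P$'$) fails.

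Let $n=6$. We may assume that the character lattice is generated by the roots and $\chi_1+\chi_2$, where $\chi_1=\frac12(1,1,1,0,0,0)$ and $\chi_2=\frac12(0,0,0,1,1,1)$. Then $\omega$ acts on the standard chamber by
\[
(x_1,\dots,x_6)\longmapsto
\bigl(\tfrac12+x_6,\ \tfrac12-x_5,\ \tfrac12-x_4,\ \tfrac12-x_3,\ \tfrac12-x_2,\ x_1-\tfrac12\bigr).
\]
It fixes $a_3$. The reductive quotient $M$ at $a_3$ has type $D_3\times D_3$, and the linear part of $\omega$ exchanges $\chi_1$ and $\chi_2$ modulo the root lattice of $M$. The centre of $M$ is $\mu_4$, with character group generated by $\chi_1+\chi_2$. So a torsor under $M^\ad=\PGL_4^2$ lifts to $M$ if and only if the Tits algebras of $\chi_1$ and $\chi_2$ have opposite Brauer classes.

Choose these algebras to be $A$ and $A^{\mathrm{op}}$, with $A$ of degree and exponent $4$, and lift the resulting $M$-torsor to the parahoric model at $a_3$. For the twisted group $G$, the vertex $a_3$ is $\Gamma$-fixed, so $\omega$ is admissible. Suppose that $\omega=\kappa(g)$ with $g\in G(F)$. By \eqref{plus} we may assume that $g$ fixes $a_3$. It then induces a $k$-automorphism of the twist of $M$ that exchanges the classes of $\chi_1$ and $\chi_2$. This forces $[A]=[A^{\mathrm{op}}]$, a contradiction. So (P$'$) fails.
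\end{proof}

\end{document}
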